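# Braid group actions on all Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known braid group actions on derived categories of Calabi–Yau threefolds come from special curves or surfaces. It is shown that no special geometry is needed. On every Calabi–Yau threefold $X$, a skew-symmetric integer matrix without zero rows is the intersection pattern of a collection of spherical objects with proper support if and only if its rank is at most $2h^{1,1}(X)$. In particular, the braid group on $2h^{1,1}(X)+2$ strands always acts faithfully on $D^b(X)$. Moreover, every simply laced gauge algebra of rank at most $h^{1,1}(X)$ has its BPS quiver realized by sheaves on $X$, and its braid group acts on $D^b(X)$, covering the Weyl group action on a root lattice in cohomology. The objects are line bundles on isolated Noether–Lefschetz surfaces.

## Introduction

Nonabelian gauge symmetry in Type II string theory is usually traced to a Dynkin configuration of subvarieties of a Calabi–Yau manifold. So is its categorical counterpart, a braid group action on the derived category. Seidel and Thomas [ST] obtained such actions from chains of spherical objects. Szendrői [Sz1, Sz2] obtained actions covering the Weyl group of the gauge algebra from configurations of ruled surfaces. Later constructions on threefolds use flopping curves [DW] or exceptional surfaces of crepant resolutions [DZ].

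This leaves a basic question open. Given a Calabi–Yau threefold $X$, which configurations of spherical objects does it carry? As far as I know, it had not been shown that every $X$ carries even an $A_2$-configuration, or two orthogonal spherical objects.

The purpose of this paper is to answer the question for objects whose support is not all of $X$. Their twists, like the functors of [Sz1], fix the structure sheaf of a general point. The answer, Theorem 4.2, is that the only obstruction comes from Riemann–Roch. A skew-symmetric integer matrix $b$ without zero rows is realized by such spherical objects, with $\chi(E_i,E_j)=b_{ij}$ and $\dim\operatorname{Ext}^*(E_i,E_j)=|b_{ij}|$ for $i\ne j$, exactly when
$$\operatorname{rank} b\le 2h^{1,1}(X).$$
With the faithfulness theorem of [NV], this gives faithful braid group actions on every Calabi–Yau threefold. The method also controls enough of the Yukawa couplings to give actions covering Weyl groups. Theorem 5.2 constructs one for each simply laced gauge algebra of rank at most $h^{1,1}(X)$, which is the number of vector multiplets of the Type IIA theory.

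The objects used are line bundles on ample surfaces at isolated reduced points of the Noether–Lefschetz locus. Such points were found by Voisin [V1, V2], and are known in physics as D4-branes frozen by flux [DM]; see also [FT]. The Ext groups between two of these sheaves are the cohomology groups of a line bundle on the curve where their supports meet. Being rigid, the sheaves cannot be deformed into general position. The new ingredient, Theorem 3.1, is that general position can be reached by varying their first Chern classes instead.

If objects of full support are allowed, the numerical bound becomes $2h^{1,1}(X)+2$. Matrices of exactly that rank are not settled here.

Section 1 recalls spherical twists and the lattice of charges. Section 2 constructs the spherical sheaves, and Section 3 proves the general position theorem. Sections 4 and 5 contain the main results. Section 6 discusses the remaining case.

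## 1. Spherical objects and their charges

A Calabi–Yau threefold in this paper is a smooth complex projective threefold $X$ with $K_X\cong\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. Then $H^2(X,\mathcal O_X)=0$, so $\rho=h^{1,1}(X)$ is both the second Betti number and the Picard number. Integral cohomology is taken modulo torsion unless stated otherwise.

An object $E\in D^b(X)$ is *spherical* if $\operatorname{Ext}^*(E,E)\cong H^*(S^3,\mathbb C)$. By [ST], the twist
$$T_E(F)=\operatorname{Cone}\big(\mathbf R\operatorname{Hom}(E,F)\otimes E\to F\big)$$
is then an autoequivalence, and $T_{T_E(F)}\cong T_ET_FT_E^{-1}$ for spherical $F$. The twists $T_E,T_F$ commute if $\operatorname{Ext}^*(E,F)=0$. They satisfy $T_ET_FT_E\cong T_FT_ET_F$ if this space is one-dimensional. A group action on $D^b(X)$ means a homomorphism to the group of autoequivalences up to isomorphism.

Let $b=(b_{ij})$ be a skew-symmetric integer matrix. A *$b$-configuration* is a collection of spherical objects $E_i$ such that, for $i\neq j$, the space $\operatorname{Ext}^*(E_i,E_j)$ is concentrated in a single degree and $\chi(E_i,E_j)=b_{ij}$. If $(|b_{ij}|)$ is the adjacency matrix of a graph $\Delta$, I also call it a *$\Delta$-configuration*. Its twists then define an action of the braid group $B_\Delta$. This action is faithful if $\Delta$ is a Dynkin diagram of type $ADE$ [NV, Theorem 1]. A configuration is *localized* if no $E_i$ has support equal to $X$.

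An object of rank zero has a *charge* $v(E)=(\mathrm{ch}_1E,\mathrm{ch}_2E)$ in the lattice
$$\Gamma=\{(D,c)\in H^2(X,\mathbb Z)\times H^4(X,\mathbb Q): c+\tfrac12D^2\in H^4(X,\mathbb Z)\}.$$
For two such objects, Riemann–Roch gives $\chi(E,F)=\langle v(E),v(F)\rangle$, where
$$\langle(D,c),(D',c')\rangle=c\cdot D'-c'\cdot D.$$
This form is integral, since $DD'(D+D')$ is even by Riemann–Roch. The isotropic sublattice $H^4(X,\mathbb Z)$ pairs perfectly with the quotient $H^2(X,\mathbb Z)$. Hence $\Gamma$ is a unimodular symplectic lattice of rank $2\rho$.

**Lemma 1.1.** *Suppose that $b$ has no zero row and has rank at most $2\rho$. Given a divisor $D_0$, there are charges $v_i=(D_i,c_i)$ and signs $\varepsilon_i$ such that every $D_i-D_0$ is ample and $\langle\varepsilon_iv_i,\varepsilon_jv_j\rangle=b_{ij}$. If $\det b\ne0$, all the signs can be taken positive.*

*Proof.* Modulo its radical, the lattice defined by $b$ is a sum of at most $\rho$ rescaled symplectic planes, so it embeds isometrically in $\Gamma$. This gives nonzero $u_i\in\Gamma$ with $\langle u_i,u_j\rangle=b_{ij}$.

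Choose a primitive $\theta\in\Gamma$ with all $\langle\theta,u_i\rangle\ne0$, and let $\varepsilon_i$ be the signs of these numbers. If $\det b\neq0$, the $u_i$ are independent, and all the signs can be made positive. The group $\mathrm{Sp}(\Gamma)$ is transitive on primitive vectors, so I may assume that the first component of $\theta$ is ample. The map $u\mapsto u+m\langle\theta,u\rangle\theta$ is an isometry, and
$$v_i=\varepsilon_i\big(u_i+m\langle\theta,u_i\rangle\theta\big)$$
has the required properties for large $m$. $\square$

## 2. Isolated Noether–Lefschetz surfaces

Fix an ample divisor $D_0$ such that the following hold whenever $D-D_0$ is ample:

1. $D$ is 3-jet ample;
2. $H^1(X,\Theta_X(-D))=0$;
3. every smooth $S\in|D|$ satisfies the infinitesimal Torelli theorem, that is, the map $H^1(\Theta_S)\to\operatorname{Hom}(H^{2,0}(S),H^{1,1}(S))$ is injective.

The first two conditions can be arranged by Fujita vanishing, and the third by Green's theorem [Gr]. I call such $D$ *sufficiently ample*.

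Let $i\colon S\hookrightarrow X$ be a smooth member of $|D|$. By the Lefschetz theorem, $b_1(S)=0$ and $i_*\colon H^2(S,\mathbb Z)\to H^4(X,\mathbb Z)$ is onto. Write $\Lambda$ for its kernel, so that
$$H^2(S,\mathbb Q)=H^2(X,\mathbb Q)\oplus\Lambda_{\mathbb Q}.$$
These lattices form a polarized variation of Hodge structure over the space of smooth members $S_s$ of $|D|$. Since $K_S=\mathcal O_S(D)$,
$$\dim|D|=\dim\Lambda^{2,0}=:p .$$
Condition 2 and $H^0(\Theta_X)=0$ give $H^0(\Theta_X|_S)=0$, so the Kodaira–Spencer map is injective. By condition 3 the period map is an immersion. In particular $\Lambda^{1,1}\neq0$.

For $\mu\in F^1_s\Lambda_{\mathbb C}$, transport $\mu$ flatly and differentiate its class modulo $F^1$. This gives a linear map
$$q_\mu\colon T_s|D|\longrightarrow H^2(S_s,\mathcal O_{S_s})$$
between spaces of dimension $p$. By Griffiths transversality it depends only on the $(1,1)$-part of $\mu$. Call $\mu$ *nondegenerate* at $s$ if $q_\mu$ is an isomorphism.

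For high multiples of a fixed ample divisor, the next statement is due to Voisin [V1, V2]. I need it for all sufficiently ample $D$. The use of the Ax–Schanuel theorem follows [ES, KU]; see [Ma] for the resulting density of Noether–Lefschetz loci on Calabi–Yau threefolds.

**Proposition 2.1.** *Every ball $U$ of smooth members of $|D|$ contains a point $s$ at which some real class in $\Lambda_s^{1,1}$ is nondegenerate.*

*Proof.* The monodromy group of $\Lambda$ is either finite or Zariski dense in the orthogonal group [De, 4.4.1]. It is not finite, since the period map is not constant. So the connected algebraic monodromy group is $\mathrm{SO}(\Lambda_{\mathbb Q})$, which has simple Lie algebra as $\operatorname{rank}\Lambda>4$. The compact dual $\check{\mathcal D}$ of the period domain is the variety of isotropic $p$-planes in $\Lambda_{\mathbb C}$.

The Ax–Schanuel theorem [BT, Theorem 1.1] concerns the intersection of the graph of the multivalued period map with an algebraic subvariety of the product of the base and $\check{\mathcal D}$. It says that a component of larger than expected dimension projects into a proper weak Mumford–Tate subvariety of the base.

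Choose a Hodge generic point $s\in U$ and a nonzero real class $\mu\in\Lambda^{1,1}_s$. Then $\mu^2\neq0$, so the planes orthogonal to $\mu$ have codimension $p$ in $\check{\mathcal D}$. The locus $\{s'\in U:\mu\in F^1_{s'}\}$ therefore has expected dimension zero. A positive-dimensional component through $s$ would lie in a proper weak Mumford–Tate subvariety through $s$. Since $s$ is Hodge generic, such a subvariety comes from an orbit of a normal subgroup of the generic Mumford–Tate group. By simplicity, that orbit is a point. This contradicts immersivity of the period map. Hence $s$ is isolated in the locus.

Now consider the tautological map from the total space of $F^1|_U$ to $\Lambda_{\mathbb C}$. Its source and target have the same dimension, and $(s,\mu)$ is isolated in its fibre. So the map is a local isomorphism at some point $(s',\mu')$, which means that $q_{\mu'}$ is invertible. Thus $\det q$ is a nonzero polynomial on $\Lambda^{1,1}_{s'}$, and it is nonzero at some real point. $\square$

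**Lemma 2.2.** *Let $L$ be a line bundle on $S=S_s$ such that the component $\mu\in\Lambda_{\mathbb Q}$ of $c_1(L)$ is nondegenerate. Then $i_*L$ is spherical.*

*Proof.* The sheaf $i_*L$ is simple, so by Serre duality it is enough to show that it has no first order deformations. Such a deformation is locally cyclic by Nakayama's lemma. It is therefore a line bundle on a first order deformation of $S$ in $X$, given by some $\eta\in H^0(\mathcal O_S(D))=T_s|D|$. The obstruction to extending $L$ along $\eta$ is, up to a nonzero constant, $q_\mu(\eta)$. Hence $\eta=0$. Finally, $L$ is rigid on $S$ because $H^1(\mathcal O_S)=0$. $\square$

## 3. Restricting line bundles to curves

Fix smooth sufficiently ample surfaces $\Sigma_1,\dots,\Sigma_k\subset X$ whose union has simple normal crossings. Fix also a sufficiently ample $D$ and a class $\beta\in H^4(X,\mathbb Z)$. Let $M\subset|D|$ be the Zariski open set of $s$ for which $S_s+\sum\Sigma_j$ has simple normal crossings and $S_s$ is smooth.

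For a set $I$ of one or two indices, put
$$C^I_s=S_s\cap\bigcup_{j\in I}\Sigma_j .$$
This is a smooth connected curve, or a nodal union of two such curves. Let $\mathrm{Pic}^I\to M$ be the relative Picard scheme of line bundles on $C_s^I$ having degree $\beta\cdot\Sigma_j$ on the component in $\Sigma_j$. It is irreducible. It is a torsor under the group scheme $G^I\to M$ of line bundles of multidegree zero, which is an extension of an abelian scheme by a torus.

**Theorem 3.1.** *For each $I$, let $Z^I\subsetneq\mathrm{Pic}^I$ be Zariski closed. Then there are a point $s\in M$ and a line bundle $L$ on $S_s$ such that $i_*c_1(L)=\beta$, the sheaf $i_*L$ is spherical, and $L|_{C^I_s}\notin Z^I$ for every $I$.*

The proof needs three lemmas, in which $I$ is fixed and dropped from the notation. Classes in $\Lambda$ have degree zero on each component of $C$. So the inverse image $V$ of $\Lambda_{\mathbb R}$ in $H^2(S,C;\mathbb R)$ sits in an exact sequence of local systems on $M$,
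$$0\to H^1(C,\mathbb R)\to V\to\Lambda_{\mathbb R}\to0. \tag{1}$$

**Lemma 3.2.** *A monodromy invariant subspace $K\subset V$ which maps onto $\Lambda_{\mathbb R}$ is equal to $V$.*

*Proof.* Forgetting the surfaces $\Sigma_j$ with $j\notin I$ enlarges $M$ without changing the monodromy group, so I forget them. Identify $H^2(S,C)$ with $H_2(S\setminus C)$. Let $C^\circ$ be the smooth locus of $C$. The map $H_1(C^\circ)=H^1_c(C^\circ)\to H^1(C)$ is onto, and its composite with the inclusion in (1) sends a loop to the tube around it. So I must show that all tubes lie in $K$.

*Vanishing spheres lie in $K$.* Suppose that $S$ acquires one node, away from the $\Sigma_j$, with vanishing sphere $v\subset S\setminus C$. The monodromy is $x\mapsto x+(x\cdot v)v$. The number $x\cdot v$ depends only on the images of $x$ and $v$ in $\Lambda_{\mathbb R}$, and $v^2=-2$. So some $x\in K$ has $x\cdot v\ne0$, and $v\in K$.

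*Tubes over vanishing circles lie in $K$.* A vanishing circle is a loop in $C^\circ$ which collapses as $S$ becomes simply tangent to one $\Sigma_j$, away from the other. The locus of such tangent members is irreducible. So for fixed $j$ these circles are conjugate up to sign under monodromy, and it is enough to treat one of them.

Take coordinates at a general point of $\Sigma_j$ in which $\Sigma_j=\{z_3=0\}$. By jet ampleness and Bertini, some member of $|D|$ has 2-jet $z_1^2+z_2^2+z_3^2$ there, and is smooth and transversal everywhere else. By the Morse lemma with parameters, nearby members have local equation
$$z_1^2+z_2^2=f(z_3),$$
where $f$ has two roots near $0$, and these roots can be moved freely.

Join the roots by two arcs passing on opposite sides of $0$. The vanishing circles of the conics $z_3=\text{const}$ sweep out a sphere over each arc. It is a vanishing sphere, as one sees by bringing the roots together along the arc. The difference of the two spheres is the tube over the circle in the conic $z_3=0$. That circle is a vanishing circle, as one sees by moving a root to $0$. This proves the claim.

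*All tubes lie in $K$.* Since $b_1(\Sigma_j)=0$, the vanishing circles span $H_1(S\cap\Sigma_j,\mathbb R)$. This finishes the proof if $C$ is smooth. Otherwise it remains to treat the small loops $\ell_x$ in $S\cap\Sigma_j$ around the nodes $x$ of $C$.

Repeat the local construction one dimension lower, inside $\Sigma_j$, at a point of the other surface. The curves now have local equation $z_1^2=f(z_2)$, and the other surface is $\{z_2=0\}$. The two arcs give two vanishing circles whose difference is $\ell_x-\ell_y$, where $x,y$ are the two points over $z_2=0$. The nodes form a hyperplane section of an irreducible curve, so monodromy permutes them by the full symmetric group. Hence the tubes over all the $\ell_x-\ell_y$ lie in $K$. Since $\sum_x\ell_x=0$ in $H_1(C^\circ)$, so do the tubes over the $\ell_x$. $\square$

Next I describe restriction to $C$ in flat coordinates. Let $\mathfrak t\subset H^1(C,\mathbb R)$ be the first cohomology of the dual graph; it is zero if $C$ is smooth. The natural map
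$$H^1(C,\mathbb R)\oplus\sqrt{-1}\,\mathfrak t\longrightarrow H^1(C_s,\mathcal O_{C_s}) \tag{2}$$
is an isomorphism of real vector spaces. Over a ball $U\subset M$ it identifies each fibre $G_s$ with the fixed Lie group
$$\mathsf G=\big(H^1(C,\mathbb R)/H^1(C,\mathbb Z)\big)\times\sqrt{-1}\,\mathfrak t .$$
This identification is constant on the algebraic torus $\mathbb T\subset G_s$.

By Proposition 2.1, choose a real nondegenerate class at some point of $U$. Near this class, the tautological map from the real bundle $\Lambda^{1,1}_{\mathbb R}$ to $\Lambda_{\mathbb R}$ is a local diffeomorphism. Inverting it gives a connected open cone $\Omega\subset\Lambda_{\mathbb R}$ and a real analytic submersion
$$\sigma\colon\Omega\to U,$$
invariant under scaling, such that each $\mu\in\Omega$ is of type $(1,1)$ and nondegenerate at $\sigma(\mu)$. The fibre $\sigma^{-1}(s)$ is open in $\Lambda^{1,1}_{s,\mathbb R}$.

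Choose a homomorphism $\mu\mapsto\tilde\mu$ lifting $\Lambda$ to $H^2(S,C;\mathbb Z)$, with torsion retained. Use the same notation for the induced splitting of (1). The sequence (1) maps to
$$0\to H^1(\mathcal O_{C_s})\to H^2(\mathcal O_{S_s}(-C_s))\to H^2(\mathcal O_{S_s})\to0 .$$
For $\mu\in\Omega$ and $s=\sigma(\mu)$, the image of $\tilde\mu$ lies in $H^1(\mathcal O_{C_s})$. Using (2), write it as
$$\Phi(\mu)=\Phi'(\mu)+\sqrt{-1}\,\Phi''(\mu).$$
The map $\Phi$ is real analytic and homogeneous of degree one.

Suppose that $\mu\in\Omega\cap\Lambda$, and let $L$ be the line bundle on $S_{\sigma(\mu)}$ whose integral Chern class is the image of $\tilde\mu$. Comparing the exponential sequences of $S$ and $C$ gives the usual formula for the extension class (compare [Ca]):
$$L|_C=\exp\Phi(\mu)\in\mathsf G. \tag{3}$$
Here a universal sign has been absorbed into $\exp$.

The following statement is in the spirit of Manin's theorem of the kernel.

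**Lemma 3.3.** *For every nonzero linear form $\gamma$ on $H^1(C,\mathbb R)$, the function $\gamma\circ\Phi'$ on $\Omega$ is not linear.*

*Proof.* For $s\in M$, let $K_s$ be the kernel of
$$V\to H^2(\mathcal O_{S_s}(-C_s))/\sqrt{-1}\,\mathfrak t .$$
By (2), $K_s$ maps isomorphically onto $\Lambda^{1,1}_{s,\mathbb R}$, so these kernels form a real analytic subbundle of $V$ over $M$. For $s\in\sigma(\Omega)$, the space $K_s$ is spanned by the vectors $\tilde\mu-\Phi'(\mu)$ with $\sigma(\mu)=s$.

Suppose that $\gamma\circ\Phi'$ is the restriction of a linear form $l$ on $\Lambda_{\mathbb R}$. Extend $\gamma$ to $V$ by setting $\gamma(\tilde\mu)=l(\mu)$. Then $\gamma$ vanishes on $K_s$ for all $s$ in the open set $\sigma(\Omega)$. By analytic continuation it vanishes on $K_s$ for all $s$ in the universal cover of $M$. The span of all these spaces is monodromy invariant, and its image in $\Lambda_{\mathbb R}$ contains $\Omega$. By Lemma 3.2 the span is $V$. So $\gamma=0$, a contradiction. $\square$

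The last lemma deals with the noncompactness of $\mathsf G$.

**Lemma 3.4.** *Let $Z\subsetneq G$ be Zariski closed. Every $s$ in some dense Zariski open subset of $M$ has the following property. Given a sequence $g_m\in\mathsf G$, one can pass to a subsequence and find a Zariski closed $Z_\infty\subsetneq G_s$ such that, whenever $s_m\to s$ and $h_m\to h\notin Z_\infty$, one has $(s_m,g_mh_m)\notin Z$ for all large $m$.*

*Proof.* After a connected finite étale base change labelling the nodes, the torus $\mathbb T$ is split. Choose a nonempty affine open $J\subset G/\mathbb T$ over which $G$ is $J\times\mathbb T$. On it choose a nonzero function vanishing along $Z$, and write it as a finite sum
$$f=\sum_\xi a_\xi\,\xi$$
over characters $\xi$ of $\mathbb T$, with nonzero $a_\xi\in\mathcal O(J)$. Take $s$ such that $J_s\neq\emptyset$ and no $a_\xi$ vanishes identically on $J_s$.

Since $\mathsf G/\mathbb T$ is compact, along a subsequence I can write $g_m=t_mk_m$ with $t_m\in\mathbb T$ and $k_m\to k$. Divide the translate $\sum\xi(t_m)a_\xi\xi$ of $f$ by $\max_\xi|\xi(t_m)|$. Along a further subsequence, the resulting functions converge locally uniformly to
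$$f_\infty=\sum u_\xi a_\xi\xi,$$
with constants $u_\xi$ not all zero. This function is not identically zero on $J_s\times\mathbb T$. Let $Z_\infty$ be the set of $h$ such that $kh$ lies outside $J_s\times\mathbb T$ or is a zero of $f_\infty$. For $h\notin Z_\infty$, uniform convergence gives $f(s_m,g_mh_m)\ne0$ for large $m$. $\square$

*Proof of Theorem 3.1.* The integral classes on $S$ with pushforward $\beta$ are the classes $\alpha+\mu$, where $\alpha\in H^2(X,\mathbb Q)$ is fixed and $\mu$ runs through a coset $\mu_0+\Lambda\subset\Lambda_{\mathbb Q}$. Choose $r_1>0$ and a line bundle $A$ on $X$ with $c_1(A)=r_1\alpha$. Let $r_2$ be the order of the torsion subgroup in the second integral cohomology of $S$, and put $r=r_1r_2$. The morphisms
$$\pi^I\colon\mathrm{Pic}^I\to G^I,\qquad N\mapsto(N^{r_1}\otimes A^{-1})^{r_2}$$
are finite, so each $\pi^I(Z^I)$ is a proper closed subset. Choose the ball $U$ inside all the open sets which Lemma 3.4 provides for these subsets, and construct $\Omega$, $\sigma$ and $\Phi^I$ as above.

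For $\mu\in\Omega\cap(\mu_0+\Lambda)$, the Lefschetz $(1,1)$ theorem gives a line bundle $L_\mu$ on $S_{\sigma(\mu)}$ of class $\alpha+\mu$. Its direct image is spherical by Lemma 2.2. By (3),
$$\pi^I(L_\mu|_{C^I})=\exp\big(r\Phi^I(\mu)\big). \tag{4}$$

I first choose a direction in $\Omega$. For each $I$ and each nonzero integral form $\gamma$ on $H^1(C^I)$, consider the real analytic map
$$\Omega\to\Lambda_{\mathbb R}^*,\qquad\mu\mapsto d(\gamma\circ\Phi'^I)_\mu .$$
It is not constant, by Lemma 3.3 and homogeneity. So it takes rational values only on a set of measure zero. Choose $\mu_\infty$ outside these countably many sets, and put $s=\sigma(\mu_\infty)$. Define homomorphisms
$$\psi^I\colon\Lambda\to G^I_s,\qquad\psi^I(\nu)=\exp\big(r\,d\Phi^I_{\mu_\infty}(\nu)\big).$$

By Kronecker's theorem, $\psi^I(\Lambda)$ has dense image in the compact torus $\mathsf G^I/\sqrt{-1}\,\mathfrak t$. It follows that $\psi^I(\Lambda)$ is Zariski dense in $G^I_s$. Otherwise the quotient of $G_s^I$ by the Zariski closure would be a nonzero semiabelian variety. Dividing further by the image of $\sqrt{-1}\,\mathfrak t$ would leave a nonzero compact torus in which $\psi^I(\Lambda)$ is trivial.

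Now choose $\mu_m\in\mu_0+\Lambda$ at bounded distance from $m\mu_\infty$. Apply Lemma 3.4 to the sequences $g^I_m=\exp(r\Phi^I(\mu_m))$, obtaining a common subsequence and sets $Z^I_\infty$. The Zariski closure of the image of $\Lambda$ in $\prod_IG^I_s$ is an algebraic group. Its identity component is irreducible and maps onto every factor. Hence there is one $\nu\in\Lambda$ with $\psi^I(\nu)\notin Z^I_\infty$ for all $I$.

Both $\sigma$ and $d\Phi^I$ are invariant under scaling. Therefore
$$\sigma(\mu_m+\nu)\to s,\qquad\Phi^I(\mu_m+\nu)-\Phi^I(\mu_m)\to d\Phi^I_{\mu_\infty}(\nu).$$
By (4), $\pi^I(L_{\mu_m+\nu}|_{C^I})=g^I_mh^I_m$ with $h_m^I\to\psi^I(\nu)$. For large $m$ this point lies outside $\pi^I(Z^I)$ for every $I$. So $L=L_{\mu_m+\nu}$ has the required properties. $\square$

## 4. Configurations of spherical sheaves

Let $F_1,F_2$ be the direct images of line bundles $L_1,L_2$ on smooth surfaces $\Sigma_1,\Sigma_2$, which meet transversally along a curve $C_{12}$. A local Koszul resolution gives
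$$\mathbf R\mathcal Hom(F_1,F_2)\cong N_{12}[-1],\qquad N_{12}=\big(L_1^{-1}\otimes L_2\otimes\mathcal O_X(\Sigma_1)\big)\big|_{C_{12}} .$$
Hence
$$\operatorname{Ext}^{a}(F_1,F_2)\cong H^{a-1}(C_{12},N_{12}). \tag{5}$$

**Proposition 4.1.** *Let $v_j=(D_j,c_j)\in\Gamma$ be a finite or infinite sequence of charges, with each $D_j$ sufficiently ample. Then there are spherical sheaves $F_j$ of charge $v_j$ such that, for $j\neq k$, the space $\operatorname{Ext}^*(F_j,F_k)$ is concentrated in degree $1$ or in degree $2$. Each $F_j$ is a line bundle on a smooth surface, and any finite union of these surfaces has simple normal crossings.*

*Proof.* Suppose that $F_1,\dots,F_k$ have been constructed, with supports $\Sigma_1,\dots,\Sigma_k$. Put $D=D_{k+1}$ and $\beta=c_{k+1}+\frac12D^2$. If $L$ is a line bundle on a smooth member of $|D|$ with $i_*c_1(L)=\beta$, then $i_*L$ has charge $v_{k+1}$.

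Let $Z^{\{j\}}\subset\mathrm{Pic}^{\{j\}}$ consist of the line bundles $N$ for which $L_j^{-1}\otimes N\otimes\mathcal O_X(\Sigma_j)$ has both $H^0$ and $H^1$ nonzero. This set is closed. It is proper, because a general line bundle of any given degree on a smooth connected curve has at most one nonzero cohomology group. Take $Z^I=\emptyset$ when $I$ has two elements. Theorem 3.1 and (5) now give $F_{k+1}$. $\square$

**Theorem 4.2.** *Let $X$ be any Calabi–Yau threefold, and let $b$ be a skew-symmetric integer matrix without zero rows. Then $X$ carries a localized $b$-configuration if and only if*
$$\operatorname{rank}b\le2h^{1,1}(X).$$
*Up to shift, the objects can be taken to be line bundles on smooth surfaces.*

*Proof.* The objects of a localized configuration have rank zero. So $b$ is a Gram matrix of vectors in $\Gamma$, and its rank is at most $2\rho$.

Conversely, take $v_i$ and $\varepsilon_i$ from Lemma 1.1, and sheaves $F_i$ of charge $v_i$ from Proposition 4.1. Put $E_i=F_i$ if $\varepsilon_i=1$, and $E_i=F_i[1]$ otherwise. Then $\chi(E_i,E_j)=b_{ij}$, and for $i\neq j$ the space $\operatorname{Ext}^*(E_i,E_j)$ lies in a single degree. $\square$

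For a tree $\Delta$, let $m(\Delta)$ be the largest number of pairwise disjoint edges.

**Corollary 4.3.** *Let $X$ be any Calabi–Yau threefold.*

1. *For a finite tree $\Delta$, there is a localized $\Delta$-configuration on $X$ if and only if $m(\Delta)\le h^{1,1}(X)$.*
2. *The braid group of a Dynkin diagram acts faithfully on $D^b(X)$ whenever $h^{1,1}(X)$ is at least the number in the following table.*

| $A_n$ | $B_n,\ C_n$ | $D_n$ | $E_6,\ E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|
| $\lfloor n/2\rfloor$ | $\lfloor n/2\rfloor$ | $\lfloor (n-1)/2\rfloor$ | $3$ | $4$ | $3$ | $1$ |

*In particular, the classical braid group on $2h^{1,1}(X)+2$ strands acts faithfully on $D^b(X)$.*

*Proof.* The tree with one vertex is covered by Proposition 4.1. In general, let $b$ be a skew-symmetric matrix with $(|b_{ij}|)$ the adjacency matrix of $\Delta$. A forest has at most one perfect matching. So a principal Pfaffian of $b$ is nonzero exactly when the corresponding subforest has a perfect matching. Thus $\operatorname{rank}b=2m(\Delta)$, and the first statement follows from Theorem 4.2.

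For simply laced diagrams the table lists $m(\Delta)$, and faithfulness is [NV, Theorem 1]. By [Mi], the braid groups of types $B_n$ (or $C_n$), $F_4$ and $G_2$ are the subgroups fixed by diagram automorphisms in those of types $D_{n+1}$, $E_6$ and $D_4$ respectively, where $D_3=A_3$. This gives the other entries. $\square$

**Examples 4.4.** Every Calabi–Yau threefold carries faithful actions of the four-strand braid group and of the braid group of type $D_4$. It also carries a configuration for every complete bipartite graph, since orienting all edges from one side to the other gives a matrix of rank two.

Taking all charges equal in Proposition 4.1 gives infinitely many pairwise orthogonal spherical sheaves on every $X$. Their twists generate a free abelian group of infinite rank, since each shifts its own sheaf by $[-2]$ and fixes the others. On a general quintic, orthogonal spherical objects are supplied by disjoint lines, as used in [No]. The construction above needs no rational curves.

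## 5. Gauge theory quivers and Weyl groups

The actions of [Sz1] have a further feature: on cohomology, their generators induce the reflections of a Weyl group. This too can be obtained on an arbitrary threefold.

The *Ext quiver* of a collection of sheaves has $\dim\operatorname{Ext}^1(F,F')$ arrows from $F$ to $F'$. An oriented triangle $F_1\to F_2\to F_3\to F_1$ carries the Yukawa coupling
$$Y\colon\operatorname{Ext}^1(F_1,F_2)\otimes\operatorname{Ext}^1(F_2,F_3)\otimes\operatorname{Ext}^1(F_3,F_1)\to H^3(\mathcal O_X)\cong\mathbb C,$$
given by composition and trace. If the three spaces have dimensions $2,2,1$ in some order, then $Y$ is a $2\times2$ matrix. Call such a triangle *nondegenerate* if the matrix is invertible.

**Lemma 5.1.** *The sheaves in Proposition 4.1 can be chosen so that every oriented triangle with multiplicities $2,2,1$ is nondegenerate.*

*Proof.* Using (5), regard the arguments of $Y$ as sections $e_{12},e_{23},e_{31}$ of $N_{12},N_{23},N_{31}$. Their product is supported at the triple points $x\in\Sigma_1\cap\Sigma_2\cap\Sigma_3$, so $Y$ is a sum of local terms.

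Near such a point let $\Sigma_a=\{z_a=0\}$, and resolve $F_a$ by $z_a\colon\mathcal O\to\mathcal O$. Where $z_a\neq0$, the class $e_{ab}$ has a null homotopy given by $e_{ab}/z_a$ on the terms of degree zero. The trace of the product is thus the local cohomology class of $\pm e_{12}e_{23}e_{31}/(z_1z_2z_3)$. If $\omega$ is the holomorphic volume form, then up to a constant
$$Y=\sum_x\operatorname{Res}_x\frac{e_{12}\,e_{23}\,e_{31}\,\omega}{z_1z_2z_3}. \tag{6}$$
The term at $x$ is a nonzero multiple of $e_{12}(x)e_{23}(x)e_{31}(x)$.

Return to the induction in Proposition 4.1. Let $F_3=i_*L$ be the sheaf under construction, and suppose that it is to form such a triangle with two earlier sheaves $F_1,F_2$. Formula (6) depends only on $s$ and the restriction of $L$ to $C_s^{\{1,2\}}$, so it makes sense at every point of $\mathrm{Pic}^{\{1,2\}}$. The conditions that $N_{23}$ and $N_{31}$ have no $H^1$, and that $Y$ is invertible, define a Zariski open subset. I claim that it is nonempty.

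Given points $x,y$ on a curve, call a space of sections of a line bundle *good* in either of two cases:

- it has dimension two, and evaluation at $\{x,y\}$ is bijective;
- it has dimension one, and its generator vanishes at neither point.

For general $s$ there are two triple points $x,y$ at which $H^0(N_{12})$ is good, because pairs of triple points sweep out a dense subset of $C_{12}\times C_{12}$. Choose general line bundles on the two components of $C_s^{\{1,2\}}$. Then $H^0(N_{23})$ and $H^0(N_{31})$ are also good, since a general line bundle of degree $g-1$ on a curve of genus $g$ has no cohomology. The terms of (6) at $x$ and $y$ then add up to an invertible matrix. Changing the gluing of the two line bundles at the nodes multiplies the terms of (6) by arbitrary nonzero scalars. Making all the other terms small proves the claim.

Now take $Z^{\{1,2\}}$ to be the complement of this open set. Do the same for every relevant pair of earlier sheaves, and apply Theorem 3.1 as before. $\square$

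Let $\Delta$ be a simply laced Dynkin diagram with $n$ nodes, Cartan matrix $(c_{ij})$ and Weyl group $W_\Delta$. Orient its edges. The BPS quiver of the corresponding pure $\mathcal N=2$ gauge theory (see [AC+]) has two vertices $P_i,Q_i$ for each node $i$. Its arrows are
$$P_i\rightrightarrows Q_i\quad\text{for each node } i,$$
$$P_i\to P_j,\qquad Q_i\to Q_j,\qquad Q_j\rightrightarrows P_i\quad\text{for each edge } i\to j.$$

**Theorem 5.2.** *Let $X$ be any Calabi–Yau threefold. The BPS quiver of $\Delta$ is the Ext quiver of a localized configuration of spherical sheaves on $X$, with no nonzero homomorphisms between distinct members, if and only if $n\le h^{1,1}(X)$. In that case the sheaves can be chosen so that the following hold.*

1. *The functors $R_i=T_{P_i}T_{Q_i}$ define an action of $B_\Delta$ on $D^b(X)$.*
2. *The classes $\delta_i=\mathrm{ch}(P_i)+\mathrm{ch}(Q_i)$ are linearly independent, and*
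$$R_i(\delta_j)=\delta_j-c_{ij}\delta_i .$$

*Hence the braid group action covers the reflection action of $W_\Delta$ on a copy of its root lattice in $H^{\mathrm{even}}(X,\mathbb Q)$.*

*Proof.* The arrows determine the Euler form:
$$\chi(P_i,Q_i)=-2,\qquad\chi(P_i,\delta_j)=-c_{ij},\qquad\chi(Q_i,\delta_j)=c_{ij}. \tag{7}$$
So the $\delta_j$ span an isotropic subspace which pairs nondegenerately with the span of the $P_i$. The Euler matrix is therefore nondegenerate of size $2n$. This shows that $n\le\rho$ is necessary, and that the $\delta_i$ are independent.

If $n\le\rho$, Lemma 1.1 gives charges with all signs positive. Proposition 4.1 and Lemma 5.1 then give sheaves $P_i,Q_i$ with the required quiver, in which all triangles with multiplicities $2,2,1$ are nondegenerate.

If $i$ and $j$ are not adjacent, then $R_i$ and $R_j$ commute. For an edge $i\to j$, form the nonsplit extensions
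$$0\to P_j\to P'\to P_i\to0,\qquad0\to Q_j\to Q'\to Q_i\to0 .$$
Thus $P'=T_{P_i}(P_j)$ and $Q'=T_{Q_i}(Q_j)$. By Serre duality, nondegeneracy of the triangles $(P_i,Q_i,Q_j)$ and $(Q_j,P_i,P_j)$ says that the connecting maps
$$\operatorname{Ext}^1(P_i,Q_i)\to\operatorname{Ext}^2(P_i,Q_j),\qquad\operatorname{Ext}^1(Q_j,P_i)\to\operatorname{Ext}^2(Q_j,P_j)$$
are isomorphisms. There are also no arrows between $Q_i$ and $P_j$. Hence
$$\operatorname{Ext}^*(Q_i,P_j)=\operatorname{Ext}^*(Q_j,P')=\operatorname{Ext}^*(P_i,Q')=0. \tag{8}$$

Write $x_1,x_2,x_3$ for the twists in $P_i,P_j,P'$, and $y_1,y_2,y_3$ for those in $Q_i,Q_j,Q'$. Read the indices modulo three. The braid relation for $x_1,x_2$ and the formula $x_3=x_1x_2x_1^{-1}$ give
$$x_1x_2=x_2x_3=x_3x_1,$$
and likewise $y_1y_2=y_2y_3=y_3y_1$. By (8), $y_a$ commutes with $x_{a+1}$. Put $w_a=x_ay_a$. Then
$$w_aw_{a+1}=(x_ax_{a+1})(y_ay_{a+1})$$
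is independent of $a$. Consequently
$$w_1w_2w_1=w_2w_3w_1=w_2w_1w_2 .$$
Since $w_1=R_i$ and $w_2=R_j$, this proves the first statement.

A twist $T_E$ acts on Chern characters by $u\mapsto u-\chi(E,u)\,\mathrm{ch}(E)$. By (7), $T_{Q_i}$ sends $\delta_j$ to $u=\delta_j-c_{ij}\,\mathrm{ch}(Q_i)$, and $\chi(P_i,u)=c_{ij}$. So $T_{P_i}$ sends $u$ to $\delta_j-c_{ij}\delta_i$. $\square$

**Remark 5.3.** The class $\delta_i$ plays the part of the fibre of the $i$-th ruled surface in [Sz1]. The closest analogy is with surfaces ruled over a rational curve, since spherical twists act trivially on $H^3(X)$. In particular, the actions of Theorem 5.2 are not *enhanced* in the sense of [Sz1], where the Weyl group acts nontrivially on the deformation space. The theorem shows that a braid group action covering a Weyl group in even cohomology is, by itself, no sign of special geometry. No claim of faithfulness is made for these particular actions.

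## 6. Objects of nonzero rank?

The Euler form on arbitrary objects factors through $H^{\mathrm{even}}(X,\mathbb Q)$, which has dimension $2\rho+2$. So for a matrix $b$ without zero rows, a $b$-configuration exists if $\operatorname{rank}b\le2\rho$, and none exists if $\operatorname{rank}b\ge2\rho+4$. For example, the longest $A_n$-configuration on $X$ satisfies
$$2\rho+1\le n\le2\rho+3 .$$

The remaining rank $2\rho+2$ requires an object of nonzero rank. The proof of Theorem 3.1 makes $c_1(L)^2$ very negative. This is invisible to the Euler pairing with objects of rank zero, but it makes $\operatorname{Ext}^*(\mathcal O_X,i_*L)$ large. A different source of rigid objects therefore seems to be needed. The first case to decide is whether every Calabi–Yau threefold of Picard number one carries an $A_4$-configuration.

## References

[AC+] M. Alim, S. Cecotti, C. Córdova, S. Espahbodi, A. Rastogi and C. Vafa, *$\mathcal N=2$ quantum field theories and their BPS quivers*, Adv. Theor. Math. Phys. 18 (2014).

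[BT] B. Bakker and J. Tsimerman, *The Ax–Schanuel conjecture for variations of Hodge structures*, Invent. Math. 217 (2019).

[Ca] J. Carlson, *Extensions of mixed Hodge structures*, in: Journées de géométrie algébrique d'Angers 1979.

[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[DM] F. Denef and G. Moore, *Split states, entropy enigmas, holes and halos*, JHEP 11 (2011), 129.

[DW] W. Donovan and M. Wemyss, *Twists and braids for general 3-fold flops*, J. Eur. Math. Soc. 21 (2019).

[DZ] W. Donovan and L. Zheng, *Quiver braid group action for a 3-fold crepant resolution*, arXiv:2512.19140.

[ES] S. Eterović and T. Scanlon, *Likely intersections*, arXiv:2211.10592.

[FT] S. Feyzbakhsh and R. P. Thomas, *Curve counting and S-duality*, arXiv:2007.03037.

[Gr] M. Green, *The period map for hypersurface sections of high degree of an arbitrary variety*, Compositio Math. 55 (1985), 135–156.

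[KU] N. Khelifa and D. Urbanik, *Existence and density of typical Hodge loci*, arXiv:2303.16179.

[Ma] E. Mason, *Density of Noether–Lefschetz loci for surfaces in Fano and Calabi–Yau threefolds*, arXiv:2410.16974.

[Mi] J. Michel, *A note on words in braid monoids*, J. Algebra 215 (1999).

[No] A. Nordskova, *Disconnected Stab(X) and infinitely many braid group orbits*, arXiv:2607.25391.

[NV] A. Nordskova and Y. Volkov, *Faithful actions of braid groups by twists along ADE-configurations of spherical objects*, arXiv:1910.02401.

[ST] P. Seidel and R. P. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001), 37–108.

[Sz1] B. Szendrői, *Enhanced gauge symmetry and braid group actions*, arXiv:math/0210122.

[Sz2] B. Szendrői, *Artin group actions on derived categories of threefolds*, arXiv:math/0210121.

[V1] C. Voisin, *Densité du lieu de Noether–Lefschetz pour les sections hyperplanes des variétés de Calabi–Yau de dimension 3*, Internat. J. Math. 3 (1992).

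[V2] C. Voisin, *On integral Hodge classes on uniruled or Calabi–Yau threefolds*, Adv. Stud. Pure Math. 45 (2006).
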